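\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title{\bf A Leonard theorem for biorthogonal rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nondegenerate Leonard trios of dimension at least four. These triplets of
operators encode the bispectrality of biorthogonal rational functions such as those of
$q$-Hahn type. Each trio is built from a symmetric biquadratic curve, a tridiagonal matrix
that sends quadratic polynomials to linear ones, and two roots of a resultant. Its overlap
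coefficients are the elliptic ${}_{12}V_{11}$ functions of Spiridonov and Zhedanov or a
limit of them. A pair of generalized eigenvalue problems is shown to come from a trio
exactly when its coefficients obey a cross-ratio identity. Bispectral rational functions
that are not limits of the elliptic ones are exhibited in every dimension at least four.
\end{abstract}

\section{Introduction}

Leonard's theorem \cite{Leo} explains why the finite part of the Askey scheme ends where it
does: a finite family of orthogonal polynomials whose duals are also orthogonal polynomials
is of $q$-Racah type or is a limit of that type. Terwilliger \cite{Ter} turned this
statement into the classification of Leonard pairs.

For biorthogonal rational functions (BRF), the recurrence relation and the difference
equation become generalized eigenvalue problems (GEVP) \cite{Zhe}. Bussi\`ere, Gaboriaud,
Vinet and Zhedanov \cite{BGVZ} obtained both equations, and the biorthogonality, for the
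BRF of $q$-Hahn type from one triplet of operators. This algebraic approach was developed
further in \cite{metaqH} and extended to the Racah case \cite{metaR} and to Wilson's
${}_{10}\phi_9$ functions \cite{Wil,CTVZ}. Cramp\'e, Groenevelt, Labriet, Morey, Vinet and
Wagenaar \cite{LT} then isolated the common structure and called it a Leonard trio. They
classified the trios that they call irreducible when the two underlying Leonard pairs are
of $q$-Racah type, and arrived at Wilson's functions. They described the general
classification as out of reach; see also \cite{LTH}.

We carry out this classification in every dimension $N+1\geq4$. The only hypothesis is a
nondegeneracy condition that extends the irreducibility required of Leonard pairs. Nothing
is assumed about the shape of the spectra or the multiplicities of the poles. The generic
solution lies above Wilson's functions: it is the elliptic family of Spiridonov and
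Zhedanov \cite{SZ00,SZ03}. All other solutions are limits of it.

Spiridonov and Zhedanov conjectured, in the spirit of Leonard's theorem, that their
functions are the most general BRF with a duality property. It is thus natural to ask
whether bispectrality alone, without a trio, leads to the same conclusion. We show that it
does not, and we determine the condition that must be added.

Several ingredients come from earlier work. The elliptic BRF and their difference equation
are known \cite{SZ00,Spi,Ros}, and many of their limits are described in \cite{BR}.
Biquadratic curves were derived from the existence of a lowering operator in \cite{SZ07};
see also \cite{VZ,Mag}. The antisymmetrization in Section~\ref{sec:grid} adapts the
argument by which Terwilliger obtains the tridiagonal relations \cite{Ter}.

The paper is organized as follows. Section~\ref{sec:def} contains the definitions and the
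two main theorems. Biorthogonal partners are obtained in Section~\ref{sec:bio}. In
Section~\ref{sec:ell} the elliptic BRF are shown to define Leonard trios. The grid and the
poles of an arbitrary trio are studied in Section~\ref{sec:grid}, and the proofs are
completed in Section~\ref{sec:lim}. Bispectral functions without a trio are the object of
Section~\ref{sec:counter}. The conclusion records what remains open.

\section{Bispectral systems and Leonard trios}\label{sec:def}

We work over $\mathbb C$. Throughout, $N\geq3$ and $n,x\in\{0,\dots,N\}$. A tridiagonal
matrix $T$ is \emph{irreducible} if all $T_{x,x+1}$ and $T_{x+1,x}$ are nonzero. It then
has a \emph{symmetrizer}, that is, an invertible diagonal matrix $w$, unique up to a
factor, with $wT$ symmetric. Its kernel has dimension at most one, and
$\ker T^{\top}=w\ker T$. A nonzero vector of the kernel vanishes neither at an endpoint nor
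at two consecutive points.

\begin{defi}\label{def:sys}
A bispectral system consists of an invertible matrix $(U_n(x))$, distinct numbers
$\lambda_n$, distinct numbers $\mu_x$, and equations
\begin{align}
 A_x(\lambda_n)U_n(x+1)+B_x(\lambda_n)U_n(x)+C_x(\lambda_n)U_n(x-1)&=0,\label{eq:diff}\\
 a_n(\mu_x)U_{n+1}(x)+b_n(\mu_x)U_n(x)+c_n(\mu_x)U_{n-1}(x)&=0,\label{eq:rec}
\end{align}
whose coefficients are polynomials of degree at most one, with $A_N=C_0=a_N=c_0=0$. Let
$D(\lambda)=Y-\lambda Z$ and $R(\mu)=R_0-\mu R_1$ be the tridiagonal matrices of these
equations. The system is nondegenerate if $\det D$ and $\det R$ do not vanish identically
and all the matrices $D(\lambda_n)$, $R(\mu_x)$ are irreducible.
\end{defi}

Operators act on functions of $x$. Define $V$ by $VU_n=\lambda_nU_n$, let $M$ be the
multiplication by $\mu_x$, and set $G_n=\sum_m(R_1)_{nm}U_m$. The two equations say that
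$Y=ZV$ and that
\begin{equation}\label{eq:G}
 (M-\tau)G_n=a_n(\tau)U_{n+1}+b_n(\tau)U_n+c_n(\tau)U_{n-1}
 \qquad\text{for all }\tau\in\mathbb C.
\end{equation}
The conditions on the determinants mean that $Z$ and $R_1$ are invertible.

\begin{defi}[\cite{LT}]
A Leonard trio is a triplet $(V,M,Z)$ such that $V$ and $M$ have simple spectra, $Z$ and
$ZV$ are tridiagonal in an eigenbasis of $M$, and $Z$ and $MZ$ are tridiagonal in an
eigenbasis of $V$.
\end{defi}

A trio with its two ordered eigenbases is thus the same thing as a bispectral system in
which $G_n=ZU_n$. We call the trio nondegenerate if this system is. The nondegenerate trios
with $Z=1$ are exactly the Leonard pairs.

Two systems are \emph{equivalent} if they are related by rescalings of the individual
equations, changes of normalization $U_n(x)\mapsto r_xs_nU_n(x)$, and M\"obius
transformations of $\lambda$ and $\mu$ that keep the spectra finite. Each of these
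operations multiplies $G_n(x)$ and $(ZU_n)(x)$ by products of a function of $x$ and a
function of $n$. Hence a system is equivalent to that of a trio if and only if
\begin{equation}\label{eq:trio}
 G_n(x)=r_xs_n\,(ZU_n)(x)\qquad\text{for some nonzero }r_x,\ s_n,
\end{equation}
and a rescaling of the equations then achieves $G_n=ZU_n$.

The \emph{elliptic systems} are those equivalent to the systems of
Proposition~\ref{prop:ell} below, for which $U_n(x)$ is a ${}_{12}V_{11}$ series. A sequence
of systems converges if $U$, $\lambda$, $\mu$ and all the coefficients converge.

\begin{thm}\label{thm:main}
For a nondegenerate bispectral system, the following are equivalent.
\begin{itemize}
\item[(a)] It is equivalent to the system of a Leonard trio.
\item[(b)] For all $0\leq n,x<N$,
\begin{equation}\label{eq:cross}
 \frac{A_x(\lambda_{n+1})\,C_{x+1}(\lambda_n)}{A_x(\lambda_n)\,C_{x+1}(\lambda_{n+1})}
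 =\frac{a_n(\mu_{x+1})\,c_{n+1}(\mu_x)}{a_n(\mu_x)\,c_{n+1}(\mu_{x+1})}.
\end{equation}
\item[(c)] It is a limit of elliptic systems.
\end{itemize}
\end{thm}

The trios can also be described without limits. Let $\cP_d$ be the space of polynomials of
degree at most $d$. We identify a rational function $f(y)$ with the vector
$x\mapsto f(\mu_x)$, and also with the operator $f(M)$. This identification is injective on
$\cP_N$. To a linear map $L:\cP_2\to\cP_1$ and a polynomial
$F(y,t)=F_0(y)+F_1(y)t+F_2(y)t^2$ we attach
\begin{equation}\label{eq:S}
 S(y,t)=L\big[(\,\cdot-y)(\,\cdot-t)\big](y)=s_1(y)-s_0(y)t,\qquad
 \rho=F_0s_0^2+F_1s_0s_1+F_2s_1^2 .
\end{equation}
Here $s_0,s_1\in\cP_2$, and $\rho$ is the resultant of $F$ and $S$ with respect to $t$. If
$S=0$, then $L[y^k]=y^kL[1]$ for $k\leq2$, which forces $L=0$. So $L\mapsto(s_0,s_1)$ is an
isomorphism between spaces of dimension six.

\begin{defi}\label{def:datum}
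An admissible datum $(F,\mu,L,\alpha,\alpha')$ consists of
\begin{itemize}
\item[(i)] a symmetric polynomial $F(y,t)$ of degree at most two in each variable and
distinct numbers $\mu_0,\dots,\mu_N$ with $F(\mu_x,\mu_{x+1})=0$ for $x<N$ and
$F(\mu_x,t)\not\equiv0$;
\item[(ii)] an irreducible tridiagonal matrix $L$ with $L\cP_2\subset\cP_1$;
\item[(iii)] numbers $\alpha,\alpha'\notin\{\mu_0,\dots,\mu_N\}$ such that
$Q=(y-\alpha)(y-\alpha')$ divides $\rho$.
\end{itemize}
With $w$ equal to $Q$ times a symmetrizer of $L$, we also require that the polynomial
$\pi(y)=\sum_xw(x)(y-\mu_x)$ be nonzero.
\end{defi}

Given such a datum, put $\nu_x=\sum_{k\leq x}w(k)\pi(\mu_k)$ and
\begin{equation}\label{eq:K}
 (Kf)(x)=\frac1{w(x)}\left(\nu_x\frac{f(x+1)-f(x)}{\mu_{x+1}-\mu_x}
 -\nu_{x-1}\frac{f(x)-f(x-1)}{\mu_x-\mu_{x-1}}\right)-f(x)\sum_kw(k),
\end{equation}
where the terms containing $\nu_{-1}=\nu_N=0$ are omitted.

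\begin{thm}\label{thm:param}
Take an admissible datum and two linear combinations $Y$, $Z$ of
\begin{equation}\label{eq:plane}
 L\qquad\text{and}\qquad(M-\alpha)K(M-\alpha)^{-1}.
\end{equation}
If $Z$ is invertible and $V=Z^{-1}Y$ has simple spectrum, then $(V,M,Z)$ is a Leonard trio.
Every nondegenerate Leonard trio is equivalent to one obtained in this way.
\end{thm}

\begin{rmk}
In the notation of \cite{BGVZ}, the BRF of $q$-Hahn type belong to the trio
$(V,[x-\alpha]_q,Z)$, and the curve is the reducible one given by $F=(t-qy-1)(y-qt-1)$. For
a Leonard pair, both sides of \eqref{eq:cross} are equal to $1$.
\end{rmk}

\section{Biorthogonality}\label{sec:bio}

Consider a nondegenerate system. Let $\cU_n$, $\cU_n^*$ and $\widehat U_n$ be the bases dual
to $G_n$, $ZU_n$ and $U_n$ for the form $\langle f,g\rangle=\sum_xf(x)g(x)$. The next
statement is a version of the construction of partners in \cite{Zhe}.

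\begin{prop}\label{prop:bio}
There are nonzero numbers $\omega(x)$, $\omega_n^*$ such that $\cU_n=\Omega_nU_n$ and
$\cU_n^*=\Omega_n^*U_n$, where
\[
 \Omega_n(x)=\omega(x)\prod_{j=1}^n\frac{a_{j-1}(\mu_x)}{c_j(\mu_x)},\qquad
 \Omega^*_n(x)=\omega^*_n\prod_{j=1}^x\frac{A_{j-1}(\lambda_n)}{C_j(\lambda_n)}.
\]
\end{prop}
\begin{proof}
The transpose of \eqref{eq:G} is
\begin{equation}\label{eq:Gt}
 (M-\tau)\widehat U_n=a_{n-1}(\tau)\,\cU_{n-1}+b_n(\tau)\,\cU_n+c_{n+1}(\tau)\,\cU_{n+1}.
\end{equation}
The nonzero vector $(\cU_n(x))_n$ therefore lies in $\ker R(\mu_x)^\top$, while
$(U_n(x))_n$ spans $\ker R(\mu_x)$. The first product is a symmetrizer of $R(\mu_x)$, which
gives the first formula. The second follows by exchanging $n$ and $x$.
\end{proof}

Condition \eqref{eq:cross} says exactly that $\Omega_n(x)/\Omega^*_n(x)$ is a function of
$x$ times a function of $n$. In that case $\cU$ and $\cU^*$ differ by such a factor, and so
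do their dual bases. This is \eqref{eq:trio}. Hence (b) implies (a) in
Theorem~\ref{thm:main}.

By an equivalence we may \emph{normalize} the system so that $U_0(x)=U_n(0)=1$ and all
off-diagonal entries of $D$ and $R$ have degree exactly one. Let $\alpha_{n+1}$ be the zero
of $a_n$ and $\alpha'_n$ the zero of $c_n$. These numbers are off the grid $\{\mu_x\}$, but
they need not be distinct. Put
\begin{equation}\label{eq:h}
 h_n=\prod_{j=1}^n(y-\alpha_j),\qquad h'_n=\prod_{j=1}^n(y-\alpha'_j).
\end{equation}
Then $\Omega_n$ is proportional to $\omega h_n/h_n'$, and
\begin{equation}\label{eq:flags}
\begin{aligned}
 \spn(U_0,\dots,U_n)&=\cP_n/h_n,&\qquad\spn(G_0,\dots,G_n)&=\cP_n/h_{n+1},\\
 \spn(\cU_0,\dots,\cU_n)&=\omega\cP_n/h'_n,&
 \spn(\widehat U_0,\dots,\widehat U_n)&=\omega\cP_n/h'_{n+1},
\end{aligned}
\end{equation}
with $n<N$ in the right column. Indeed, the inclusions ``$\subset$'' in the left column
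follow from \eqref{eq:rec} and Proposition~\ref{prop:bio}. Those in the right column follow
from \eqref{eq:G} with $\tau=\alpha_{n+1}$ and \eqref{eq:Gt} with $\tau=\alpha'_{n+1}$. In
each case the dimensions agree.

\section{The elliptic rational functions as overlaps of a Leonard trio}\label{sec:ell}

Write $[z]$ for the Weierstrass $\sigma$-function of a lattice, and set
$(z)_k=[z][z+\eta]\cdots[z+(k-1)\eta]$. Let $\xi$ be an even elliptic function of order two
with poles $\pm z_\infty$, so that
\begin{equation}\label{eq:xi}
 \xi(z)-\xi(z')=\mathrm{const}\,\frac{[z-z'][z+z']}{\chi(z)\chi(z')},\qquad
 \chi(z)=[z-z_\infty][z+z_\infty].
\end{equation}
Choose parameters subject to
\begin{equation}\label{eq:bal}
 \eps_1+\eps_2=-N\eta,\qquad \eps_1+\eps_2+\eps_3+\eps_4=e+e'+2\eta.
\end{equation}
In this section they are \emph{generic}: $\eta,\eps_1,\eps_3,e,e'$ are linearly independent
over $\mathbb Q$ modulo the rational span of $z_\infty$ and the periods. Put
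\[
 z_x=\eps_1+x\eta,\qquad\mu_x=\xi(z_x),\qquad
 \alpha_j=\xi(e+j\eta),\qquad\alpha'_j=\xi(e'+j\eta),
\]
and define $h_n$, $h'_n$ by \eqref{eq:h}. Rational functions of $y=\xi(z)$ are the same as
even elliptic functions of $z$. On them acts the operator of the elliptic hypergeometric
equation \cite{Spi},
\begin{gather*}
 \cT_sf(z)=H_s(z)\big(f(z+\eta)-f(z)\big)+H_s(-z)\big(f(z-\eta)-f(z)\big)
 +H_s(-e-\eta)f(z),\\
 H_s(z)=\frac{[z-e][z-e-\eta][z+e+\eta+s][z-e'-s]}{[2z][2z+\eta]}\prod_{i=1}^4[z+\eps_i].
\end{gather*}
The function $H_s$ is elliptic by \eqref{eq:bal}. Since $H_s(-z_0)=H_s(z_N)=0$, the operator
$T_s=(y-\alpha_1)^{-1}\cT_s$ restricts to a tridiagonal matrix on the grid. The products
$[z+e+\eta+s][z-e'-s]$ are theta functions of order two whose multipliers do not depend on
$s$. The $T_s$ therefore span a plane $\Pi$.

\begin{prop}\label{prop:ell}
The plane $\Pi$ contains invertible matrices. If $Y,Z$ is a basis of $\Pi$ with $Z$
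invertible, then $(Z^{-1}Y,M,Z)$ is a nondegenerate Leonard trio. Its system obeys
\eqref{eq:cross}, the matrix $D(\lambda_n)$ is proportional to $T_{n\eta}$, and
\begin{equation}\label{eq:V}
 U_n(x)=\sum_{k=0}^n\frac{[\delta+2k\eta]}{[\delta]}\frac{(\delta)_k}{(\eta)_k}
 \prod_{b}\frac{(b)_k}{(\delta+\eta-b)_k},\qquad\delta=\eps_1+e,
\end{equation}
where $b$ runs over $-n\eta$, $e+e'+(n+1)\eta$, $-x\eta$, $2\eps_1+x\eta$ and
$e-\eps_i+\eta$, $i=2,3,4$.
\end{prop}

The sum \eqref{eq:V} is the balanced ${}_{12}V_{11}$ series of \cite{SZ00}.

\begin{proof}
Let $f\in\cP_n/h_n$. The even elliptic function $\cT_sf$ has no pole where $[2z]=0$, since
such a pole would be simple. It has none where $[2z\pm\eta]=0$, since $f(z\pm\eta)=f(z)$
there. It is regular at $e$ and $e+\eta$, because $H_s$ vanishes at both points and the
total coefficient of $f(z)$ vanishes at the second. Its only possible poles are thus simple
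poles at $\pm(e+j\eta)$, $2\leq j\leq n+1$. The last pair is absent when $s=n\eta$, and
$\cT_01=0$. Hence
\begin{equation}\label{eq:raise}
 T_s(\cP_n/h_n)\subset\cP_n/h_{n+1},\qquad
 L_n:=h_nT_{n\eta}h_n^{-1}\ \text{ maps }\cP_n\text{ into }\cP_{n-1}.
\end{equation}

Next consider
\[
 \varphi_k=\frac{(\eps_1+z)_k(\eps_1-z)_k}{(e+\eta+z)_k(e+\eta-z)_k},\qquad
 \psi_k=\frac{(\eps_1+z)_k(\eps_1-z)_k}{(e+2\eta+z)_k(e+2\eta-z)_k}.
\]
For $0\leq k\leq N$ these are two triangular bases of the functions on the grid. As
$\cT_s\varphi_k$ vanishes at $z_0,\dots,z_{k-2}$, it is by \eqref{eq:raise} a combination of
$\psi_k$ and $\psi_{k-1}$. The residue at $-e-(k+1)\eta$ and the value at $z_{k-1}$ (or a
direct evaluation if $k=0$) give
$\cT_s\varphi_k=[e-\eps_1+\eta](d_k\psi_k-d'_k\psi_{k-1})$, where
\begin{align*}
 d_k&=[k\eta-s][e+e'+(k+1)\eta+s]\frac{[\delta+k\eta]}{[\delta+2k\eta]}
      \prod_{i=2}^4[e-\eps_i+(k+1)\eta],\\
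 d'_k&=[\delta+k\eta+s][\eps_1-e'+(k-1)\eta-s]\frac{[k\eta]}{[\delta+2k\eta]}
      \prod_{i=2}^4[\eps_1+\eps_i+(k-1)\eta].
\end{align*}
So $T_s$ is invertible for generic $s$, while $T_0,T_\eta,\dots,T_{N\eta}$ are singular and
pairwise non-proportional. It follows that $V=Z^{-1}Y$ has $N+1$ distinct eigenvalues, with
$Y-\lambda_nZ\propto T_{n\eta}$. The kernel of $T_{n\eta}$ is spanned by
$\sum_{k\leq n}\gamma_k\varphi_k$ with $\gamma_{k+1}/\gamma_k=d_k/d'_{k+1}$, which is
\eqref{eq:V}. In particular $U_0,\dots,U_n$ span $\cP_n/h_n$.

By \eqref{eq:xi}, the coefficient of $f(z+\eta)$ in $L_nf$ is a constant multiple of
\begin{equation}\label{eq:ell}
 \ell_n(z)=\frac{\chi(z+\eta)^n}{\chi(z)^{n-1}}\,
 \frac{[z-e-n\eta][z-e'-n\eta]}{[2z][2z+\eta]}\prod_{i=1}^4[z+\eps_i],
\end{equation}
and that of $f(z-\eta)$ is the same multiple of $\ell_n(-z)$. Thus $L_n$ is irreducible, and
its symmetrizer obeys $w_n(x+1)/w_n(x)=\ell_n(z_x)/\ell_n(-z_x-\eta)$. Comparing consecutive
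values of $n$ with the help of \eqref{eq:xi}, we may take $w_n=w_0/(h_nh'_n)$. Consequently
$T_{n\eta}$ has the symmetrizer $w_0h_n/h'_n$, and
\[
 w_0^{-1}T_{n\eta}^\top w_0=(h'_n)^{-1}L_nh'_n .
\]
Now \eqref{eq:ell} is symmetric in $e$ and $e'$. Up to a factor, so is $L_n$, because no
nonzero multiplication operator maps $\cP_n$ into $\cP_{n-1}$. Hence $w_0^{-1}Z^\top w_0$
belongs to the plane obtained by exchanging $e$ and $e'$, and \eqref{eq:raise} gives
\begin{equation}\label{eq:raiset}
 Z^\top(w_0\cP_m/h'_m)\subset w_0\cP_m/h'_{m+1}.
\end{equation}

The vector $\cU_m=w_0(h_m/h'_m)U_m$ spans $\ker T_{m\eta}^\top$, so $Z^\top\cU_m$ is an
eigenvector of $V^\top$ for $\lambda_m$. Up to normalization, the $\cU_m$ are therefore dual
to the $ZU_n$, and $\cU_0,\dots,\cU_m$ span $w_0\cP_m/h'_m$. The coefficient of $U_m$ in
$(M-\tau)ZU_n$ vanishes for $m>n+1$ by \eqref{eq:raise}. It is also proportional to
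$\langle(M-\tau)Z^\top\cU_m,ZU_n\rangle$, which vanishes for $n>m+1$ by \eqref{eq:raiset}.
We thus have a Leonard trio.

Since $Z$ is invertible, the inclusions for $Z$ and $Z^\top$ are equalities for indices
below $N$. The same argument then shows that $a_n(\tau)$ vanishes exactly at
$\alpha_{n+1}$ and $c_n(\tau)$ exactly at $\alpha'_n$. So the trio is nondegenerate.
Finally $\Omega_n\propto\omega h_n/h'_n$, while $\Omega_n^*$, being a symmetrizer of
$T_{n\eta}$, is proportional to $w_0h_n/h_n'$. This gives \eqref{eq:cross}.
\end{proof}

\section{The grid and the poles of a Leonard trio}\label{sec:grid}

We now start from an arbitrary nondegenerate trio, normalized as in Section~\ref{sec:bio},
with $G_n=ZU_n$. Our aim is to extract an admissible datum. For $d=1,2,3$ put
\[
 D_d=D(\lambda_d),\qquad L_d=h_dD_dh_d^{-1},\qquad w_d=\frac{\omega}{h_dh'_d},\qquad
 L'_d=w_d^{-1}L_d^\top w_d=\frac{h'_d}{\omega}\,D_d^\top\,\frac{\omega}{h'_d}.
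\]
We have
\begin{equation}\label{eq:act}
 D_dU_n=(\lambda_n-\lambda_d)G_n,\qquad
 D_d^\top\cU_n=(\lambda_n-\lambda_d)\widehat U_n .
\end{equation}
By \eqref{eq:flags}, both $L_d$ and $L'_d$ therefore map $\cP_d$ into $\cP_{d-1}$.

\subsection{Symmetry}

\begin{prop}\label{prop:sym}
For $d=1,2,3$ one has $L'_d=L_d$. In other words, $w_d$ is a symmetrizer of $L_d$.
\end{prop}
\begin{proof}
Let $\kappa=\Omega_d^*/\Omega_d$. Since $\Omega_d^*$ is a symmetrizer of $D_d$, we have
$L'_d=\kappa L_d\kappa^{-1}$. We show that $I=\{x:\kappa(x)\neq1\}$ is empty.

For a trio $\cU_d=\cU_d^*$, so $I$ consists of zeros of $U_d$. Hence $I$ contains no
endpoint and no two neighbours, and $j=|I|\leq\min(d,N/2)$. The matrix $\Delta=L'_d-L_d$
maps $\cP_d$ into $\cP_{d-1}$. Its entry $\Delta_{xx'}$ is nonzero exactly when $|x-x'|=1$
and one of $x,x'$ lies in $I$. Suppose that $x_0\in I$.

If $j<d$, take $p=(y-\mu_{x_0-1})\prod_{x\in I}(y-\mu_x)$. Then $\Delta p$ is nonzero at
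$x_0$ and vanishes at the $N+1-j\geq3$ points outside $I$. This is impossible in
$\cP_{d-1}$.

If $j=d$, take $p=\prod_{x\in I\setminus\{x_0\}}(y-\mu_x)$. Then $\Delta p$ is nonzero at
$x_0+1$ and vanishes outside $I\cup\{x_0\pm1\}$. Thus $N+1-(d+2)\leq d-1$, which forces
$N=2d$ and $I=\{1,3,\dots,2d-1\}$. For $d=1$ this contradicts $N\geq3$, so
$\Omega_1(x)=\Omega_1^*(x)$ for all $x$. Our hypotheses are symmetric under the exchange of
$n$ and $x$, and therefore also $\Omega_n(1)=\Omega_n^*(1)$ for all $n$. Hence $1\notin I$,
which settles $d=2,3$.
\end{proof}

\subsection{The biquadratic curve}

For a symmetric polynomial $\Phi(y,t)$ of degree less than $d$ in each variable, define
\[
 J_d\Phi(y)=L_d\big[(t-y)\Phi(y,t)\big](y)\in\cP_{2d-1}.
\]
Here $L_d$ acts on polynomials in $t$, and the result is evaluated at $t=y$. By
Proposition~\ref{prop:sym},
\begin{equation}\label{eq:flux}
 w_d(x)\,J_d\Phi(\mu_x)
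 =\nu^{(d)}_x\Phi(\mu_x,\mu_{x+1})-\nu^{(d)}_{x-1}\Phi(\mu_{x-1},\mu_x),
\end{equation}
where $\nu_x^{(d)}=w_d(x)(L_d)_{x,x+1}(\mu_{x+1}-\mu_x)\neq0$ for $0\leq x<N$ and
$\nu^{(d)}_{-1}=\nu^{(d)}_N=0$. The image of $J_d$ thus lies in
\[
 \mathcal H_d=\{p\in\cP_{2d-1}:\langle w_d,p\rangle=0\}.
\]
This space has dimension $2d-1$, since $\langle w_d,h_dh'_d/h_1\rangle$ is a nonzero
multiple of $\langle\cU_0,G_0\rangle=1$.

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] A symmetric $\Phi$ of degree at most one in each variable that vanishes at all
the points $(\mu_x,\mu_{x+1})$ is zero.
\end{itemize}
Indeed, $\Phi(\mu_1,t)$ and $\Phi(\mu_2,t)$ each have two roots.

We also need the behaviour at the poles. For $m=1,2$, the map
$D_d^{(m)}p=h_{m+1}D_d(p/h_m)$ preserves $\cP_m$, and
\begin{equation}\label{eq:pole}
 (D_d^{(m)}p)(\alpha_{m+1})=k_{md}\,p(\alpha_m),\qquad k_{md}\neq0\ \text{ if }m\neq d.
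\end{equation}
To see this, note from \eqref{eq:flags} that $p(\alpha_m)$ is a fixed nonzero multiple of
the coefficient of $U_m$ in $p/h_m$. Likewise $p(\alpha_{m+1})$ is a fixed nonzero multiple
of the coefficient of $G_m$ in $p/h_{m+1}$. Now apply \eqref{eq:act}.

\begin{prop}\label{prop:curve}
The kernel of $J_3$ contains some $F\neq0$. Any such $F$ satisfies condition (i) of
Definition~\ref{def:datum} and can be scaled so that
\begin{equation}\label{eq:Fa}
 F(\alpha_2,t)=(t-\alpha_1)(t-\alpha_3).
\end{equation}
\end{prop}
\begin{proof}
The domain of $J_3$ has dimension six and $\mathcal H_3$ has dimension five, so $F$ exists.
By \eqref{eq:flux} and induction on $x$, we get $F(\mu_x,\mu_{x+1})=0$.

Since $L_3[(t-\alpha_3)p]=D_3^{(2)}p$, the equation $J_3F(\alpha_3)=0$ and \eqref{eq:pole}
give $F(\alpha_3,\alpha_2)=0$. Let $E(t)=(t-\alpha_2)(t-\alpha_3)$. Now $F$ is a polynomial
in $y+t$ and $yt$, and
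\[
 (t-y)(y+t-\alpha_2-\alpha_3)=E(t)-E(y),\qquad(t-y)(yt-\alpha_2\alpha_3)=yE(t)-tE(y).
\]
So $(t-y)F$ lies in the ideal generated by $E(t)$ and $E(y)$. Division by $E(t)$ gives
\[
 (t-y)F(y,t)=E(t)\,r(y,t)+E(y)\,\tilde r(y,t),
\]
with $r$ and $\tilde r$ of degree at most one in $t$. In particular
$F(\alpha_2,t)=(t-\alpha_3)r(\alpha_2,t)$. The equation $J_3F=0$ becomes
\[
 (y-\alpha_3)\,D_3^{(1)}[r(y,t)](y)+E(y)\,L_3[\tilde r(y,t)](y)=0.
\]
Divide by $y-\alpha_3$ and set $y=\alpha_2$. By \eqref{eq:pole}, $r(\alpha_2,\alpha_1)=0$.
Hence $F(\alpha_2,t)$ is a multiple of $(t-\alpha_1)(t-\alpha_3)$.

If this multiple were zero, then $F=(y-\alpha_2)(t-\alpha_2)\Phi$, and $(*)$ would give
$F=0$. This proves \eqref{eq:Fa}. It also shows that $F(\mu_x,\alpha_2)\neq0$, so
$F(\mu_x,t)\not\equiv0$.
\end{proof}

\subsection{The resultant}

Form $S$ and $\rho$ from $F$ and $L=L_2$ as in \eqref{eq:S}, and let
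$Q=(y-\alpha_2)(y-\alpha'_2)$. Note that $w_1=Qw_2$.

\begin{prop}\label{prop:res}
The polynomial $Q$ divides $\rho$.
\end{prop}
\begin{proof}
Write $\alpha=\alpha_2$. For $f=f_0(y)+f_1(y)t$ put
\[
 u[f](y)=L_2[(t-y)f](y)=f_0s_0+f_1s_1 .
\]
Since $L_2[(t-\alpha)p]=D_2^{(1)}p$, equation \eqref{eq:pole} gives
$u[f](\alpha)=k_{12}f(\alpha,\alpha_1)$. Thus $s_0(\alpha)\neq0$, and $\theta=s_1/s_0$
satisfies $\theta(\alpha)=\alpha_1$. Moreover
\[
 u[f]=s_0\,f(y,\theta(y)),\qquad\rho=s_0^2\,F(y,\theta(y)).
\]
By \eqref{eq:Fa}, $\rho(\alpha_2)=0$.

By \eqref{eq:flags} and \eqref{eq:act}, the analogue of \eqref{eq:pole} holds for
$\omega^{-1}D_d^\top\omega$ with the primed poles. As $L'_d=L_d$, the polynomials $F$ and
$S$ are unchanged in this analogue. The same reasoning therefore gives $\rho(\alpha'_2)=0$.
It remains to show that the root is double when $\alpha'_2=\alpha$, which we now assume.

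By \eqref{eq:flux} and $(*)$, the map $J_2$ is injective, so its image is $\mathcal H_2$.
This space contains $Q\,J_1(1)$. Write $Q\,J_1(1)=J_2\Lambda=u[\Lambda]$. Summing
\eqref{eq:flux} gives $\nu_x^{(1)}=\nu_x^{(2)}\Lambda(\mu_x,\mu_{x+1})$. Hence
$\Lambda\neq0$ and
\begin{equation}\label{eq:Lam}
 Q(\mu_x)(L_1)_{x,x\pm1}=\Lambda(\mu_x,\mu_{x\pm1})(L_2)_{x,x\pm1}.
\end{equation}
From $u[\Lambda](\alpha)=0$ we get $\Lambda(\alpha,t)=\beta(t-\alpha_1)$ for some constant
$\beta$. By \eqref{eq:Fa} and symmetry, there is a polynomial $f$, of degree at most two in
$y$ and one in $t$, such that
\begin{equation}\label{eq:f}
 \beta F(y,t)-(y-\alpha_3)\Lambda(y,t)=(t-\alpha)f(y,t).
\end{equation}
Setting $y=\alpha$ gives $f(\alpha,t)=\beta(t-\alpha_1)$, so $u[f](\alpha)=0$. At a grid
point $y=\mu_x$, equations \eqref{eq:f} and \eqref{eq:Lam} give
\[
 u[f](y)=-(y-\alpha_3)\,Q(y)\,L_1\!\left[\frac{t-y}{t-\alpha}\right]\!(y)
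 =Q(y)\Big(D_1^{(2)}[1](y)-(y-\alpha_3)L_1[1]\Big).
\]
The first and last expressions are polynomials of degree at most four. They agree at
$N+1\geq4$ grid points and at $\alpha$, hence everywhere.

We conclude that $f(y,\theta(y))$ and $\Lambda(y,\theta(y))$ both vanish to second order at
$\alpha$. If $\beta\neq0$, so does $F(y,\theta(y))$, by \eqref{eq:f}. If $\beta=0$, then
$\Lambda$ and $f$ are nonzero multiples of $(y-\alpha)(t-\alpha)$ and
$(y-\alpha)(y-\alpha_3)$. The two double zeros then force $\alpha_1=\alpha_3=\alpha$. By
\eqref{eq:Fa} and symmetry, $F$ and both of its partial derivatives vanish at
$(\alpha,\alpha)$. Again $F(y,\theta(y))$ vanishes to second order.
\end{proof}

\section{Connection with the elliptic rational functions}\label{sec:lim}

We begin with a characterization of the matrix \eqref{eq:K}. It is tridiagonal, $wK$ is
symmetric, $K\cP_1\subset\cP_0$, and $K[y]-yK[1]=\pi$. Any matrix $K'$ with the first three
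properties is a multiple of $K$. Indeed, $K'[y]-yK'[1]$ lies in $\cP_1$ and is orthogonal to
$w$, so it is a multiple of $\pi$. After subtracting a multiple of $K$ we may assume that it
vanishes. Then $K'[1]=0$, and the telescoping identity \eqref{eq:flux}, written for $K'$
with $\Phi=1$, shows that $K'$ is diagonal. So $K'=0$.

Return now to the trio of Section~\ref{sec:grid}. By Propositions \ref{prop:sym},
\ref{prop:curve} and \ref{prop:res}, the datum $(F,\mu,L_2,\alpha_2,\alpha'_2)$ is
admissible, with $w=w_1$; here $\pi\neq0$ because $\mathcal H_1\neq\cP_1$. Moreover $L_1$ is
a nonzero multiple of $K$. The matrices $Y$ and $Z$ are combinations of $D_2$ and $D_1$, and
conjugation by $h_2$ turns these two into $L_2$ and $(M-\alpha_2)L_1(M-\alpha_2)^{-1}$. This
proves the last assertion of Theorem~\ref{thm:param}.

The same applies to the trios of Proposition~\ref{prop:ell}. For them, the matrices
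\eqref{eq:plane} are proportional to $h_2T_{2\eta}h_2^{-1}$ and $h_2T_\eta h_2^{-1}$. By
\eqref{eq:S}, \eqref{eq:xi} and \eqref{eq:ell}, their polynomial $S$ satisfies
\begin{equation}\label{eq:Sell}
 S\big(\xi(z),\xi(z-\eta)\big)=\mathrm{const}\,
 \frac{[z-e-2\eta][z-e'-2\eta]\prod_{i=1}^4[z+\eps_i]}{\chi(z)^2\chi(z-\eta)}.
\end{equation}

\begin{prop}\label{prop:dense}
For every admissible datum, $(\mu,L,\alpha,\alpha')$ is a limit of quadruples
$(\mu,\mathrm{const}\cdot L_2,\alpha_2,\alpha'_2)$ attached to generic parameters as in
Section~\ref{sec:ell}.
\end{prop}
\begin{proof}
By Lagrange interpolation, a linear map $\cP_2\to\cP_1$ is the restriction of a tridiagonal
matrix if and only if
\begin{equation}\label{eq:bd}
 S(\mu_0,\mu_1)=S(\mu_N,\mu_{N-1})=0.
\end{equation}
That matrix is unique and depends continuously on $S$ and $\mu$. The two conditions are
independent, as $\mu_0\neq\mu_N$. Furthermore $\rho\neq0$: we have
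$\rho(\mu_1)=F_2(\mu_1)S(\mu_1,\mu_0)S(\mu_1,\mu_2)$, and the three factors are nonzero by
(i) and (ii).

We first reduce to the case where the curve $F=0$ of bidegree $(2,2)$ in
$\mathbb P^1\times\mathbb P^1$ is smooth. By Bertini's theorem this holds after an
arbitrarily small symmetric perturbation of $F$. Keep $\mu_0$ fixed. Since
$F(\mu_x,t)\not\equiv0$, the roots $\mu_1,\dots,\mu_N$ can successively be replaced by
nearby roots. We then perturb $S$ so as to preserve \eqref{eq:bd}. Since $\rho\neq0$, the
new resultant has a quadratic factor close to $Q$. All other conditions are open.

A smooth symmetric biquadratic curve is parametrized bijectively by
$z\mapsto(\xi(z),\xi(z-\eta))$, for some lattice, some even elliptic function $\xi$ of order
two and some $\eta$. This is Euler's classical parametrization; see \cite[\S15.10]{Bax}. It
follows from the fact that the curve has genus one and that the involution preserving $y$
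and the exchange of $y$ and $t$ both have fixed points, so that they can be written
$z\mapsto-z$ and $z\mapsto\eta-z$. The roots of $F(\xi(z),t)$ are $\xi(z\pm\eta)$, and
$\mu_{x+1}\neq\mu_{x-1}$. Hence $\mu_x=\xi(\eps_1+x\eta)$ for some $\eps_1$.

The map $S\mapsto\chi(z)^2\chi(z-\eta)S(\xi(z),\xi(z-\eta))$ is injective, because $F$ is
irreducible. It is therefore an isomorphism onto a six-dimensional space of theta functions
of order six, whose zeros add up to $2\eta$ modulo periods. The roots of the resultant
$\rho$, with multiplicities, are the finite values of $\xi$ at these six zeros. By
\eqref{eq:bd}, two of the zeros are $-\eps_1$ and $-\eps_2:=\eps_1+N\eta$. By (iii), two
others can be written $e+2\eta$ and $e'+2\eta$, with $\xi(e+2\eta)=\alpha$ and
$\xi(e'+2\eta)=\alpha'$. Call the remaining zeros $-\eps_3$ and $-\eps_4$, with
representatives chosen so that \eqref{eq:bal} holds. Then $S$ is given by \eqref{eq:Sell}.

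Finally, move $\eta,\eps_i,e,e'$ to nearby generic values, keeping \eqref{eq:bal}. The grid,
the numbers $\alpha,\alpha'$ and the polynomial $S$ defined by \eqref{eq:Sell} vary
continuously.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Only the first assertion remains. Approximate the datum as in Proposition~\ref{prop:dense}.
The matrices $K$ converge by \eqref{eq:K}. For the $j$-th approximation, form $Y_j$, $Z_j$
from the matrices \eqref{eq:plane} with the same coefficients as $Y$, $Z$. For large $j$ the
matrix $Z_j$ is invertible, and $(Z_j^{-1}Y_j,M_j,Z_j)$ is conjugate by $h_2$ to a trio of
Proposition~\ref{prop:ell}.

Since $V$ has simple spectrum, the labelled eigenvalues and suitably normalized eigenvectors
of $Z_j^{-1}Y_j$ converge, along a subsequence, to those of $V$ in some order.
Tridiagonality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
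We saw in Section~\ref{sec:bio} that (b) implies (a). The identity \eqref{eq:cross} is
invariant under equivalence and holds for the systems of Proposition~\ref{prop:ell}. So (c)
implies (b).

Assume (a). Equivalences act continuously on nearby systems and preserve the elliptic ones.
We may therefore assume that the trio has the form obtained at the beginning of this
section. The preceding proof exhibits it as a limit of elliptic trios, for some order of the
eigenvectors of $V$. The matrix $(M-\mu_0)Z$ is tridiagonal in that order and irreducible
tridiagonal in the given one. The two orders are thus equal or opposite. In both, the second
matrix of \eqref{eq:plane} annihilates the eigenvector with index $1$. As $N-1\neq1$, the
orders are equal. The coefficients of \eqref{eq:diff} and \eqref{eq:rec} are matrix entries
of $Y$, $Z$ and $MZ$ in the two bases, so they converge as well. This is (c).
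\end{proof}

\section{Bispectrality without a trio}\label{sec:counter}

We now show that the conditions of Theorem~\ref{thm:main} are not automatic. Let
$\mathcal E$ be the closure of the set of triples $(U,\lambda,\mu)$ of elliptic systems. By
Theorem~\ref{thm:main}, a triple outside $\mathcal E$ does not come from a nondegenerate
trio, whichever equations are chosen for it.

Let $m=N+1$ and let $q$ be a primitive $m$-th root of unity. Take $u\neq0$ and $v$ with
$v^m(1-u^m)=1$. The sequence
\[
 f(k)=v^k(1-u)(1-uq)\cdots(1-uq^{k-1})
\]
has period $m$; it is a cyclic quantum dilogarithm \cite{FK}. Enumerate $\mathbb Z/m$ as
$(\zeta_0,\zeta_1,\zeta_2,\dots)=(0,1,-1,2,-2,\dots)$.

\begin{prop}\label{prop:zig}
For every $N\geq3$, the triple
\[
 U_n(x)=f(\zeta_n-\zeta_x),\qquad\lambda_n=q^{\zeta_n},\qquad\mu_x=q^{-\zeta_x}
\]
belongs to a nondegenerate bispectral system and does not lie in $\mathcal E$.
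\end{prop}
\begin{proof}
The symmetric matrix $W(k,l)=f(k+l)$ satisfies
\begin{equation}\label{eq:two}
 W(k+1,l)-v(1-uq^k\mu)W(k,l)=0,\qquad\mu=q^l .
\end{equation}
The Fourier coefficients $\hat f(j)=\sum_kf(k)q^{jk}$ obey
$(v-q^{-j})\hat f(j)=uv\hat f(j+1)$. If one of them vanished, all would. Hence $W$ is
invertible.

The pairs of indices whose $\zeta$'s are consecutive in $\mathbb Z/m$ are $\{0,1\}$,
$\{n-1,n+1\}$ for $0<n<N$, and $\{N-1,N\}$. Use the corresponding relations \eqref{eq:two}
as the rows $0$, $n$ and $N$ of \eqref{eq:rec}. The off-diagonal entries do not vanish on
the grid, since $u^m\neq1$, and $\det R(\mu)=\pm\big(1-v^m(1-u^m\mu^m)\big)$. The same
construction in the variable $l$ gives \eqref{eq:diff}. The system is thus nondegenerate.
Its coefficients $A_1$ and $C_2$ are constants, whereas
\[
 \frac{a_1(\mu)}{c_2(\mu)}=\frac{1-uq^{-1}\mu}{1-uq\mu}
\]
is injective. So \eqref{eq:cross} fails for $n=x=1$.

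It remains to see that, on nondegenerate systems, the two sides of this instance of
\eqref{eq:cross} are continuous functions of $(U,\lambda,\mu)$ alone. By \eqref{eq:rec},
$U_0,\dots,U_k$ span $U_0\cP_k/(a_0\cdots a_{k-1})$. For $k<N$, the vectors $g$ such that
$g,Mg,\dots,M^kg$ all lie in this span are the multiples of $U_0/(a_0\cdots a_{k-1})$. This
line is the kernel of a linear system of constant rank, so it varies continuously. The cases
$k=1,2$ give the values of $a_1$ on the grid, up to a common factor. After reversing the
order of the $U_n$, the cases $k=N-2,N-1$ give those of $c_2$. The coefficients $A_1$ and
$C_2$ are treated in the same way.
\end{proof}

In these examples $U_n/U_0$ has degree about $n/2$ as a rational function of $\mu_x$. In low
dimensions there are also examples without such cancellations.

\begin{prop}\label{prop:spor}
For $N=3,4,5$ there are nondegenerate bispectral systems whose triples lie outside
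$\mathcal E$ and for which $U_n(x)/U_0(x)$ and $U_n(x)/U_n(0)$, computed from \eqref{eq:rec}
and \eqref{eq:diff}, have degrees exactly $n$ in $\mu_x$ and exactly $x$ in $\lambda_n$.
\end{prop}
\begin{proof}
We work near the system of a Leonard pair, where the nondegeneracy and the conditions on the
degrees hold because they are open. A system involves $m^2+2m+4(3m-2)$ unknowns subject to
$2m^2$ equations. Every component of the variety of systems thus has dimension at least
$14m-8-m^2$.

Every relation among the $U_n$ with coefficients linear in $\mu$ is a constant combination of
the rows of $R(\mu)$, since these relations form a space of dimension $m$. For a Leonard
pair $R_1=1$ and $R_0$ is irreducible. The relations involving only $U_{n-1},U_n,U_{n+1}$
then form a space of dimension two for $n=1,N-1$, and of dimension one otherwise. The same
holds for \eqref{eq:diff}. By semicontinuity, the nearby systems with a given triple
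$(U,\lambda,\mu)$ depend on at most $2m+4$ parameters.

On the other hand, Theorem~\ref{thm:param} bounds the dimension of $\mathcal E$. There are
$5$ parameters for $F$ up to a factor, $1$ for $\mu_0$, $3$ for $L$ up to a factor, $3$ for
$(Y,Z)$ up to a common factor, and $2m-1$ for the normalization of $U$. All other choices
are finite, since a fixed finite set of M\"obius maps suffices to normalize every system. So
$\mathcal E$ lies in an algebraic set of dimension at most $2m+11$. For $m=4,5,6$ we have
$14m-8-m^2>(2m+4)+(2m+11)$, and the claim follows.
\end{proof}

\section{Conclusion}

We have determined the nondegenerate Leonard trios with $N\geq3$. The elliptic BRF play for
them the role that the $q$-Racah polynomials play for Leonard pairs, and the BRF of $q$-Hahn
type correspond to one of the singular curves. Among all nondegenerate bispectral systems,
the trios are singled out by the identity \eqref{eq:cross}, and this condition cannot be
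dropped for any $N\geq3$.

Some questions are not settled here. Theorem~\ref{thm:param} treats all singular curves at
once, and we have not sorted the resulting families into a scheme like that of \cite{BR}. We
also do not know whether examples with exact degrees, as in Proposition~\ref{prop:spor},
exist for $N\geq6$. The conjecture of Spiridonov and Zhedanov is therefore left open for
large families of exact degree. By Theorem~\ref{thm:main}, proving it in the finite case
would only require showing that their equations can be chosen to satisfy \eqref{eq:cross}.

\end{document}
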